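\documentclass[12pt,a4paper,twoside,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Linear differential operators of variable type]{Equivalence of linear differential operators of variable type, acting in line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give conditions for equivalence of linear differential operators and equations in line bundles, assuming neither constant type nor general position. We determine exactly which principal symbols admit a natural absolute parallelism, and which admit natural connections given by rational formulas.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The starting point of this paper is the work of Lychagin and Yumaguzhin \cite{LY} on equivalence of linear differential operators of order $k\geq 3$, acting in a line bundle $\xi$ over a manifold $M$ of dimension $n\geq 2$.

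For $n=1$ problems of this kind were studied by Wilczynski \cite{Wil} and by Kamran and Olver \cite{KO}. The cases $k=2$ and $k=3$, $n=2$ are treated in \cite{LY2} and \cite{LY3}.

The main theorem of \cite[\S 6.2]{LY} reduces equivalence under automorphisms of $\xi$ to equivalence of scalar operators, a curvature condition and two topological conditions. It assumes that the operators have constant type, that is, that the principal symbol stays in one regular $\mathrm{GL}$-orbit. It also assumes a nondegeneracy condition on the torsion of the Wagner connection. This condition fails, for example, whenever the principal symbol has constant coefficients.

The later papers \cite{LY4}, \cite{LY5}, \cite{LY6} allow the type to vary. They deal with scalar operators under diffeomorphisms, and they need $n$ independent invariants to serve as coordinates.

Here $k\geq2$, $n\geq 2$, and the only hypotheses are pointwise conditions on the principal symbol. Its orbit, and even the dimension of its stabilizer, may change from point to point. We proceed in three steps.

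The first step concerns connections. We construct a natural affine connection on $M$ and a natural connection in $\xi$ for all operators whose symbols are \emph{semistable}, that is, are not nullforms in the sense of Hilbert (Theorem \ref{exist}). The formulas are rational and of the first order. This range is exact for rational formulas of any order, and for $n=2$ it is exact for smooth formulas as well (Theorem \ref{sharp}). A second construction, smooth but not rational, covers all elliptic operators and, for $k\geq 3$, all operators with simple real characteristics. It also covers the operators of \cite{LY}, with no condition on the torsion. The main theorem of \cite{LY} extends to all these classes (Theorem \ref{shadow}).

The second step goes past the range where connections exist. Call a form \emph{concise} if no linear change of variables makes it independent of one of them. To every operator with concise symbol we attach a natural absolute parallelism on a bundle of frames of order $nk(n+2)$. We do the same for every equation whose symbol is concise and is not of the form $p_1\tau(p_2,\dots,p_n)$ over $\mathbb C$. In both cases no further symbol can be added to the list (Theorem \ref{parallel}).

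In the third step we prove that this parallelism, together with one vector-valued function, is a complete global invariant (Theorem \ref{global}). For smooth operators this gives a local criterion of bounded order on an open dense subset of $M$. For analytic operators it gives a criterion at every point, and shows that formal equivalence implies analytic equivalence (Theorem \ref{local}).

Quantization, scalar shadows and the topological obstructions are taken from \cite{LY}. Vectors of minimal length are used as in Kempf and Ness \cite{KN}. The second step follows Cartan's prolongation of structures of finite type \cite{St}, with a weighted normalization in the manner of Chern and Moser \cite{CM}; compare also Gromov's rigid structures \cite{Gr}. The algebraic results that make these methods work for variable type are Theorems \ref{prolong} and \ref{finite}.

\section{Differential operators}

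\subsection{Notations}

Let $V=\mathbb R^n$, with basis $p_1,\dots,p_n$ and coordinates $x_1,\dots,x_n$, and let $G=\mathrm{GL}(V)$. We regard $\sigma\in S^kV$ as a form $\sigma(p)$ of degree $k$ on $V^*$. We write $\sigma'(p)\in V$ for its differential at $p$, $\partial_\eta\sigma$ for its derivative along $\eta\in V^*$, and $\sigma(\partial)$ for the corresponding operator with constant coefficients on $V$. An element $B\in\mathfrak{gl}(V)$ acts by
\[
(B\sigma)(p)=\langle p,B\sigma'(p)\rangle .
\]
In particular, $(v\otimes\eta)\sigma=v\,\partial_\eta\sigma$.

Let $\xi$ be a real line bundle over $M$, and let $\mathbf{Diff}_k(\xi)$ be the space of linear differential operators of order $\leq k$ in $\xi$. A \emph{class} is a $G$-invariant submanifold $U\subset S^kV$. An operator is \emph{of class} $U$ if at every point $z\in M$ its principal symbol lies in $U$, after any identification $T_zM\cong V$. Constant type is the case where $U$ is one orbit.

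\subsection{Symbols and quantization}

We recall a construction from \cite{LY}. Let $\nabla$ be an affine connection on $M$ and $\nabla^\xi$ a connection in $\xi$. For a symmetric $i$-vector field $\tau$, let $Q(\tau)s$ be the contraction of $\tau$ with the $i$-th covariant differential of the section $s$, normalized so that $Q(\tau)$ has principal symbol $\tau$. Every $A\in\mathbf{Diff}_k(\xi)$ has a unique decomposition
\[
A=Q(\sigma_k)+Q(\sigma_{k-1})+\dots+Q(\sigma_0).
\]
The sequence $(\sigma_k,\dots,\sigma_0)$ is the \emph{total symbol}, and $\sigma=\sigma_k$ is the principal symbol.

If $\nabla^\xi$ is replaced by $\nabla^\xi+\theta$, where $\theta$ is a $1$-form, then $Q(\sigma)$ changes by an operator of order $k-1$ with symbol $\partial_\theta\sigma$. Hence
\begin{equation}\label{change}
\sigma_{k-1}\longmapsto\sigma_{k-1}-\partial_\theta\sigma .
\end{equation}

\subsection{Group actions and natural connections}

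Let $\mathbf{Aut}(\xi)$ be the group of automorphisms $\overline\psi$ of $\xi$, covering diffeomorphisms $\psi$ of $M$. A diffeomorphism has such a lift if and only if it preserves the Stiefel--Whitney class $w_1(\xi)$ \cite[Proposition 1]{LY}. We consider two equivalence problems.
\begin{itemize}
\item[(O)] \emph{Operators}: $B=\overline\psi_*A$ for some $\overline\psi\in\mathbf{Aut}(\xi)$.
\item[(E)] \emph{Equations}: $B=f\,\overline\psi_*A$ for some $\overline\psi\in\mathbf{Aut}(\xi)$ and some nowhere vanishing function $f$.
\end{itemize}

A \emph{natural connection} on a class $U$ assigns to each operator $A$ of class $U$, in any line bundle over any $n$-manifold, a connection $\nabla^A$ in that bundle. The assignment must commute with restrictions to open sets and with isomorphisms. A \emph{natural pair} consists of a natural connection and an affine connection $\nabla^\sigma$ which is natural in the same sense and depends on the principal symbol only.

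Let $U$ be open. We call such an assignment \emph{smooth} if, in a chart and a trivialization, the coefficients of the connection are smooth functions of a jet of $A$ of some fixed order. We call it \emph{rational} if these functions are rational, with denominators that do not vanish on jets of class $U$.

\section{Classes of symbols}

\subsection{Concise and semistable symbols}

A real or complex form $\sigma$ is \emph{concise} if $\partial_\eta\sigma\neq0$ for all $\eta\neq0$. Equivalently, the vectors $\sigma'(p)$ span the whole space. A real form is concise over $\mathbb R$ if and only if it is concise over $\mathbb C$.

A form is \emph{semistable} if some homogeneous $\mathrm{SL}_n$-invariant polynomial of positive degree does not vanish at it. Otherwise it is a \emph{nullform}. Real semistable forms constitute an open class $U^{ss}$. We use two theorems of Hilbert \cite{Hil}: the algebra of invariants is finitely generated, and a nonzero binary form is a nullform if and only if it has a linear factor of multiplicity greater than $k/2$.

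Choose real homogeneous generators $I_j$ of degrees $d_j>0$, let $d$ be the product of the $d_j$, and put
\[
\Delta=\sum_j I_j^{2d/d_j}.
\]
Then $U^{ss}=\{\sigma\in S^kV:\Delta(\sigma)\neq0\}$, and $\Delta(g\sigma)=(\det g)^w\Delta(\sigma)$ with $w=2dk/n$. Differentiating in $g$, we get
\[
d_\sigma\Delta(B\sigma)=w\,\mathrm{tr}(B)\,\Delta(\sigma).
\]
For $\sigma\in U^{ss}$ define $F(\sigma):S^{k-1}V\to V^*$ by
\begin{equation}\label{Fdef}
\langle F(\sigma)\tau,v\rangle=\frac{d_\sigma\Delta(v\tau)}{w\,\Delta(\sigma)},\qquad v\in V.
\end{equation}
The map $F$ is $G$-equivariant. Taking $B=v\otimes\eta$, we find
\begin{equation}\label{Finv}
F(\sigma)\,\partial_\eta\sigma=\eta\qquad\text{for all }\eta\in V^*.
\end{equation}
In particular, semistable forms are concise.

\subsection{Prolongation of the isotropy algebra}

For $C\in S^2V^*\otimes V$ put $C_x=C(x,\cdot)\in\mathfrak{gl}(V)$, and define
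\[
\rho_\sigma:S^2V^*\otimes V\to V^*\otimes S^kV,\qquad(\rho_\sigma C)(x)=C_x\sigma .
\]
The kernel of $\rho_\sigma$ is the first prolongation of the isotropy algebra $\mathfrak g_\sigma=\{B:B\sigma=0\}$. For a nondegenerate quadratic form, its vanishing is the uniqueness of the Levi-Civita connection. Prolongations of reductive linear Lie algebras were studied in general by Kobayashi and Nagano \cite{KoNa}. The proof below is direct and uses no classification.

\begin{theorem}\label{prolong}
The map $\rho_\sigma$ is injective for every semistable complex form $\sigma$.
\end{theorem}

\begin{proof}
In this proof all spaces are complexified and carry $\mathrm U(n)$-invariant Hermitian products $(\cdot,\cdot)$.

The set of forms with $\ker\rho_\sigma\neq0$ is closed and $\mathrm{SL}_n(\mathbb C)$-invariant. The closure of the $\mathrm{SL}_n(\mathbb C)$-orbit of a semistable form does not contain $0$. Replacing $\sigma$ by a point of minimal length in this closure, we may assume that $\sigma\neq0$ and $(B\sigma,\sigma)=0$ for all traceless $B$. Thus
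\[
(B\sigma,\sigma)=c\,\mathrm{tr}B\quad\text{for all }B,\qquad c=k|\sigma|^2/n>0 .
\]
Taking $B=v\otimes\eta$ shows that $\sigma$ is concise. Moreover,
\[
|B\sigma|^2-|B^*\sigma|^2=([B^*,B]\sigma,\sigma)=0,
\]
so $\mathfrak g_\sigma$ is closed under $B\mapsto B^*$.

Let $C\in\ker\rho_\sigma$, and write $v=\sigma'(p)$. Then
\begin{equation}\label{kerC}
\langle p,C(x,v)\rangle=0\qquad\text{for all }x\text{ and }p.
\end{equation}
Differentiation with respect to $p$ in a direction $q$ gives
\[
\langle q,C(x,v)\rangle+\langle p,C(x,\sigma''(p)q)\rangle=0 .
\]
Put $x=v$. The second term vanishes by (\ref{kerC}) and the symmetry of $C$. Therefore
\begin{equation}\label{Cvv}
C(v,v)=0\qquad\text{for all }C\in\ker\rho_\sigma\text{ and all }p.
\end{equation}

For $B\in\mathfrak g_\sigma$, the tensor
\[
\widetilde C(x,y)=BC(x,y)-C(Bx,y)-C(x,By)
\]
also lies in $\ker\rho_\sigma$, because $\widetilde C_x=[B,C_x]-C_{Bx}\in\mathfrak g_\sigma$. Applying (\ref{Cvv}) to $C$ and $\widetilde C$, we get $C_vBv=0$. We may take $B=(C_v)^*$. Then $C_v(C_v)^*v=0$, and hence $(C_v)^*v=0$.

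This says that for each $x$ the function
\[
(p,q)\longmapsto\bigl(C(\sigma'(p),x),\,\sigma'(q)\bigr)
\]
vanishes when $q=p$. It is a polynomial in $p$ and $\overline q$, so it vanishes identically. The values of $\sigma'$ span the whole space, and therefore $C=0$.
\end{proof}

\begin{corollary}\label{Lambda}
There is a $G$-equivariant real rational map
\[
\sigma\longmapsto\Lambda(\sigma)\in\mathrm{Hom}(V^*\otimes S^kV,\;S^2V^*\otimes V),
\]
whose denominator is a power of $\Delta$, such that $\Lambda(\sigma)\rho_\sigma=\mathrm{id}$.
\end{corollary}

\begin{proof}
By Theorem \ref{prolong}, all common complex zeros of the maximal minors of $\rho_\sigma$ are nullforms. By the Nullstellensatz, some power $\Delta^\ell$ lies in the ideal generated by these minors. Cramer's rule then gives a polynomial map $L$ with
\[
L(\sigma)\rho_\sigma=\Delta(\sigma)^\ell\,\mathrm{id}.
\]
Replace $L$ by its homogeneous part of degree $\ell\deg\Delta-1$. Then replace it by the average of $g^{-1}L(g\sigma)g$ over $g\in\mathrm{SU}(n)$. Finally, take the real parts of its coefficients. Each operation preserves the identity above. The resulting map is real and $\mathrm{SL}_n(\mathbb C)$-equivariant, since $\mathrm{SU}(n)$ is Zariski dense in $\mathrm{SL}_n(\mathbb C)$.

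Put $\Lambda=L/\Delta^\ell$. It is homogeneous of degree $-1$. A scalar matrix $t$ acts on $\sigma$ by $t^k$, on the source of $\Lambda(\sigma)$ by $t^{k-1}$, and on its target by $t^{-1}$. So $\Lambda$ is equivariant under scalar matrices too, and hence under $\mathrm{GL}_n(\mathbb C)$.
\end{proof}

\subsection{Proper classes}\label{propersec}

We call a class \emph{proper} if $G$ acts on it properly. An orbit with finite stabilizer is a proper class. The regular orbits of \cite{LY} are of this kind.

The \emph{multiplicity} of a covector $p\neq0$ is the order of vanishing of $\sigma$ at $p$. Let $U^{pr}$ be the set of real forms for which all real covectors have multiplicity less than $k/2$. It is open, by compactness of the unit sphere. It contains all elliptic symbols and, if $k\geq3$, all symbols with simple real characteristics.

\begin{proposition}\label{proper}
The class $U^{pr}$ is proper.
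\end{proposition}

\begin{proof}
Let $\sigma_j\to\sigma$ and $\tau_j=g_j\sigma_j\to\tau$, with $\sigma,\tau\in U^{pr}$. We must find a convergent subsequence of $g_j$ in $G$. By the singular value decomposition and compactness of $\mathrm O(n)$, we may assume that $g_j=\mathrm{diag}(e^{h_1},\dots,e^{h_n})$, where $h_1\geq\dots\geq h_n$ depend on $j$. The coefficients of $p^\alpha$ satisfy $\tau_{j,\alpha}=e^{\langle h,\alpha\rangle}\sigma_{j,\alpha}$.

Put $\nu=\lfloor k/2\rfloor+1$. The condition on the multiplicity of $(1,0,\dots,0)$ gives $\alpha$ with $\sigma_\alpha\neq0$ and $\alpha_1\geq\nu$. Likewise there is $\beta$ with $\tau_\beta\neq0$ and $\beta_n\geq\nu$. Then $\langle h,\alpha\rangle$ is bounded above and $\langle h,\beta\rangle$ is bounded below. So for some constant $c$
\[
\nu h_1+(k-\nu)h_n\leq c,\qquad(k-\nu)h_1+\nu h_n\geq-c .
\]
It follows that $(2\nu-k)(h_1-h_n)\leq2c$, $kh_n\leq c$ and $kh_1\geq-c$. Thus $h$ is bounded.
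\end{proof}

Let $U$ be any proper class. We use the standard fact that an equivariant vector bundle over a proper $G$-manifold has a smooth invariant Euclidean metric (see \cite{Pal}). Applied to $U\times V$, it gives a Euclidean structure $E_\sigma$ on $V$ that depends smoothly and equivariantly on $\sigma\in U$. The Binet--Legendre metric of Finsler geometry \cite{MT} is used in the same way.

Forms in $U$ have compact stabilizers. They are therefore concise, since $\partial_\eta\sigma=0$ implies that $\exp(v\otimes\eta)$ fixes $\sigma$ for all $v$. Define $F(\sigma)\tau$ as the covector $\eta$ that minimizes the $E_\sigma$-length of $\tau-\partial_\eta\sigma$. This $F$ is smooth and equivariant on $U$, and it satisfies (\ref{Finv}).

\subsection{Symmetries of operators with constant coefficients}\label{symsec}

Give the operator $x^\beta\partial^\alpha$ the \emph{weight} $|\beta|-|\alpha|$. Weights add under composition. For $j\geq0$, let $\mathcal W_j$ be the finite-dimensional space of operators of order $\leq k$ and weight $j-k$.

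Let $\mathfrak a_j$ be the space of pairs $(Z,h)$ with $Z=X+f$. Here $X$ is a vector field whose coefficients are homogeneous polynomials of degree $j+1$, and $f,h$ are homogeneous polynomials of degree $j$. In problem (O) we require $h=0$. Define
\[
\delta_j^\sigma:\mathfrak a_j\to\mathcal W_j,\qquad\delta_j^\sigma(Z,h)=[\sigma(\partial),Z]+h\,\sigma(\partial).
\]
Its kernel consists of the infinitesimal symmetries of weight $j$ of the operator $\sigma(\partial)$, or of the corresponding equation. Symmetries of translation and dilation invariant equations are studied in \cite{SS}. We need to know exactly when their weights are bounded, and we need a bound independent of $\sigma$.

\begin{definition}
A form is \emph{admissible} for problem \textup{(O)} if it is concise. It is \emph{admissible} for problem \textup{(E)} if it is concise and cannot be written as $p_1\tau(p_2,\dots,p_n)$ in any complex basis.
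\end{definition}

From now on
\[
r=nk(n+2).
\]

\begin{theorem}\label{finite}
If $\sigma$ is admissible, then $\delta_j^\sigma$ is injective for all $j\geq r$. If $\sigma$ is not admissible, then $\delta_j^\sigma$ is not injective for any $j$.
\end{theorem}

\begin{proof}
The condition $[\sigma(\partial),X+f]+h\sigma(\partial)=0$ is a linear system $R(\partial)(X,f,h)=0$ with constant coefficients. It has one equation for each $\partial^\alpha$, $|\alpha|\leq k$. Substitute
\[
(X,f,h)=e^{\langle\eta,x\rangle}(v,a,b),
\]
where the covector $\eta$, the vector $v$ and the numbers $a,b$ are complex. Regard $v$ as a linear form in $p$. Then $R(\eta)(v,a,b)$ is the list of coefficients of the polynomial
\begin{equation}\label{Rpoly}
\bigl(\sigma(p+\eta)-\sigma(p)\bigr)(v+a)+b\,\sigma(p).
\end{equation}
So we have a solution if and only if
\begin{equation}\label{expo}
\sigma(p+\eta)\,(v+a)=\sigma(p)\,(v+a-b).
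\end{equation}
We claim that (\ref{expo}) has a solution with $\eta\neq0$ and $(v,a,b)\neq0$ if and only if $\sigma$ is not admissible.

If $\partial_\eta\sigma=0$, take $(v,a,b)=(0,1,0)$. If $\sigma=p_1\tau(p_2,\dots,p_n)$, take $\eta=(1,0,\dots,0)$ and $(v,a,b)=(p_1,0,-1)$.

Conversely, let $\sigma$ be concise and let such a solution be given. If $b=0$, then $\sigma(p+\eta)=\sigma(p)$, so $\partial_\eta\sigma=0$, which is impossible. This settles problem (O). Let $b\neq0$. Then $v\neq0$, as one sees from the terms of degree $k$. The polynomials $v+a$ and $v+a-b$ are coprime, so $v+a$ divides $\sigma$. Factors of a homogeneous polynomial are homogeneous. Hence $a=0$ and $\sigma=v\tau$. Likewise $v-b$ divides $\sigma(p+\eta)$, so $v-\langle\eta,v\rangle-b$ divides $\sigma(p)$, and $\langle\eta,v\rangle=-b\neq0$. Now (\ref{expo}) reduces to $\tau(p+\eta)=\tau(p)$, whence $\partial_\eta\tau=0$. Choose a basis with $p_1=v$ and $p_2,\dots,p_n\in\ker\eta$. Then $\sigma=p_1\tau(p_2,\dots,p_n)$. The claim is proved.

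Suppose that $\sigma$ is not admissible. The weight $j$ part of the Taylor series of an exponential solution is a nonzero complex element of $\ker\delta_j^\sigma$. Its real or imaginary part is a nonzero real element.

Suppose that $\sigma$ is admissible. Then the maximal minors of $R(\eta)$ have no common complex zero $\eta\neq0$. By (\ref{Rpoly}), the entries in row $\alpha$ are homogeneous in $\eta$, of degree $k+1-|\alpha|$ in the columns of $v$ and of degree $k-|\alpha|$ in the other columns. Nonzero entries have degree at most $k$. So the minors are homogeneous, of degree at most $d'=k(n+2)$.

Consequently, $n$ generic forms of degree $d'$ in the ideal of minors have no common zero $\eta\neq0$. They form a regular sequence, and the quotient by them has Hilbert series $(1+t+\dots+t^{d'-1})^n$. The ideal therefore contains all monomials of degree $nd'=r$. By Cramer's rule, each minor, evaluated at $\partial$, annihilates every component of every solution. Thus all solutions are polynomials of degree less than $r$.
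\end{proof}

\section{Connections, associated with differential operators}

\subsection{Existence}

Let $A$ be an operator of class $U^{ss}$ with principal symbol $\sigma$. By equivariance, $F(\sigma)$ and $\Lambda(\sigma)$ are well defined morphisms of tensor bundles over $M$.

Torsion-free affine connections have the form $\nabla=\nabla^0+C$, where $\nabla^0$ is one of them and $C$ is a section of $S^2T^*M\otimes TM$. We have $\nabla\sigma=\nabla^0\sigma+\rho_\sigma C$. By Corollary \ref{Lambda}, the condition
\begin{equation}\label{norm1}
\Lambda(\sigma)(\nabla\sigma)=0
\end{equation}
has the unique solution $C=-\Lambda(\sigma)(\nabla^0\sigma)$. We denote this connection by $\nabla^\sigma$.

Now form the total symbol of $A$ with respect to $\nabla^\sigma$ and a connection in $\xi$. By (\ref{change}) and (\ref{Finv}), adding $\theta$ to the latter connection subtracts $\theta$ from $F(\sigma)\sigma_{k-1}$. So there is a unique connection $\nabla^A$ in $\xi$ with
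\begin{equation}\label{norm2}
F(\sigma)\sigma_{k-1}=0 .
\end{equation}

Both connections are natural, because they are the unique solutions of invariant conditions. Computing them from the trivial connections of a chart, we see that their coefficients are polynomials in $1/\Delta(\sigma)$, the $1$-jet of $\sigma$, and the coefficients of order $k-1$ of $A$.

For an operator of a proper class, $E_\sigma$ is a Riemannian metric on $M$. We take for $\nabla^\sigma$ its Levi-Civita connection, and define $\nabla^A$ by (\ref{norm2}) with the map $F$ of \S\ref{propersec}. We have proved the following.

\begin{theorem}\label{exist}$\phantom{a}$
\begin{enumerate}
\item The class $U^{ss}$ has a rational natural pair of the first order.
\item Every proper class has a natural pair. This applies to every orbit with finite stabilizer, and to $U^{pr}$, where the pair is smooth.
\end{enumerate}
\end{theorem}

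\begin{remark}
For $k=2$ the maps $\rho_\sigma$ and $\eta\mapsto\partial_\eta\sigma$ are bijective on $U^{ss}$. Then (\ref{norm1}) and (\ref{norm2}) become $\nabla\sigma=0$ and $\sigma_1=0$, and we recover the connections of \cite{LY2}.
\end{remark}

\subsection{Non-existence}

Let an open class $U$ have a smooth natural connection. For a scalar operator $A$ on $V$, let $\Theta(A)\in V^*$ be the value at the origin of the connection form of $\nabla^A$. Put
\[
F(\sigma)\tau=\frac{d}{dt}\Big|_{t=0}\Theta\bigl(\sigma(\partial)+t\tau(\partial)\bigr),\qquad\sigma\in U,\ \tau\in S^{k-1}V.
\]
This map is smooth, and it is $G$-equivariant by naturality.

Conjugation by $e^{\langle\eta,x\rangle}$ takes $\sigma(\partial)$ to $\sigma(\partial+\eta)$ and adds $\eta$ to the connection form. Hence
\[
\Theta(\sigma(\partial+t\eta))=\Theta(\sigma(\partial))+t\eta .
\]
Differentiating at $t=0$, we see that this $F$ also satisfies (\ref{Finv}).

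\begin{theorem}\label{sharp}
Let $U$ be an open class.
\begin{enumerate}
\item $U$ has a rational natural connection if and only if $U\subset U^{ss}$.
\item If $n=2$, then $U$ has a smooth natural connection if and only if $U\subset U^{ss}$.
\item For all $n\geq2$ and $k\geq3$, the class of all concise forms has no smooth natural connection.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence in (1) and (2) is Theorem \ref{exist}.

Let $U\neq\emptyset$ have a rational natural connection. Then $F$ is rational, and the least common denominator $q$ of its entries does not vanish on $U$. By equivariance, $q(g\sigma)$ is a constant multiple of $q(\sigma)$ for each $g\in G$. Hence $q$ is homogeneous. It is $\mathrm{SL}(V)$-invariant, since this group has no nontrivial characters. Equivariance under scalar matrices gives $F(t^k\sigma)=t^{-k}F(\sigma)$. Since $F\neq0$, the polynomial $q$ is not constant. Thus $U\subset U^{ss}$, which proves (1).

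Now let the connection be smooth. We show that $U$ contains no form
\[
\sigma=\alpha(p_1,p_2)+\beta(p_3,\dots,p_n)
\]
in which $\alpha$ is divisible by $p_1^m$ with $m>k/2$. Suppose that it does. Let $g_t$ be the involution $p_1\mapsto tp_2$, $p_2\mapsto t^{-1}p_1$ fixing the other basis vectors. It takes $p_1^ap_2^b$ to $t^{a-b}p_2^ap_1^b$. So $g_t\alpha\to0$ as $t\to0$. The form $\sigma_t=\sigma+g_t\alpha$ is fixed by $g_t$ and tends to $\sigma$.

Let $\eta=(1,0,\dots,0)$, so that $\partial_\eta\sigma=\partial_\eta\alpha$. For small $t\neq 0$, equivariance gives
\[
\langle F(\sigma_t)\,\partial_\eta\alpha,\;p_1\rangle=\langle F(\sigma_t)\,g_t(\partial_\eta\alpha),\;g_tp_1\rangle .
\]
The left side tends to $1$ by (\ref{Finv}). A monomial $p_1^ap_2^b$ of $\alpha$ contributes $O(t^{a-b})$ to the right side, which therefore tends to $0$. This is a contradiction.

A linear factor of multiplicity greater than $k/2$ is unique, and hence real if the form is real. So every real binary nullform has the excluded shape in a suitable basis. This proves (2). For (3), take the concise form $p_1^{k-1}p_2+p_3^k+\dots+p_n^k$.
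\end{proof}

\subsection{Examples}\label{examples}

\emph{An operator of mixed type.} The operator
\[
(\partial_1^2+\partial_2^2)(x_2\partial_1^2+\partial_2^2)
\]
is elliptic for $x_2>0$ and has two real characteristics for $x_2<0$. Its symbol never has a triple factor, so it is semistable everywhere. The connections (\ref{norm1}), (\ref{norm2}) are therefore smooth on the whole plane.

\emph{A hyperbolic nullform.} The form $p_1(p_1^2-p_2^2-\dots-p_n^2)$ belongs to $U^{pr}$. For $n\geq4$ it is a nullform, because $\mathrm{diag}(t^{n-1},t^{-1},\dots,t^{-1})$ sends it to $0$ as $t\to0$. So Theorem \ref{sharp}(2) does not extend to all dimensions. For $n\geq3$ we do not determine all classes with a smooth natural connection.

\emph{An operator with no invariant affine connection.} Let $m\geq2$ and $n=(m+1)^2$. Take as coordinates the vectors $x^1,\dots,x^m,y\in\mathbb R^{m+1}$, and put
\[
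A=\sum_{a=1}^mL_a^2,\qquad L_a=\sum_{i=1}^{m+1}\partial_{x^a_i}\partial_{y_i}.
\]
The symbol is $\sum_a(p^a\cdot q)^2$. Its derivative along $(c^1,\dots,c^m,c)$ vanishes only if both $\sum_a(p^a\cdot q)(c^a\cdot q)$ and $\sum_a(p^a\cdot q)(p^a\cdot c)$ vanish. This forces $c^a=c=0$, so the symbol is concise.

Let $f(x)$ be the vector product of $x^1,\dots,x^m$. For each $a$ the matrix $\partial f_j/\partial x^a_i$ is skew-symmetric. Hence the diffeomorphism
\[
\Phi(x,y)=(x,y+f(x))
\]
preserves every $L_a$, and so preserves $A$. It has the same $(m-1)$-jet at the origin as the identity. An affine transformation of a connected manifold is determined by its $1$-jet at one point. So no affine connection is invariant under the symmetries of $A$.

\section{Parallelisms, associated with operators and equations}

The last example shows that the full class of concise symbols requires frames of higher order. We treat problems (O) and (E) together.

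\subsection{Frames}

A \emph{frame} at $z\in M$ is a triple $u=(\varphi,e,\mu)$ of germs at $0\in V$. Here $\varphi:(V,0)\to(M,z)$ is a diffeomorphism, $e$ is a nowhere vanishing section of $\varphi^*\xi$, and $\mu$ is a nowhere vanishing function. In problem (O) we require $\mu=1$. In the frame $u$, an operator $A$ becomes the scalar operator $A^u$ on $(V,0)$ given by
\[
A^u(y)=\mu\,\frac{(As)\circ\varphi}{e},\qquad\text{where }s\circ\varphi=y\,e .
\]

Any other frame at $z$ is $u\gamma=(\varphi\circ\chi,\;b\cdot(e\circ\chi),\;c\cdot(\mu\circ\chi))$. The change $\gamma=(\chi,b,c)$ consists of a diffeomorphism of $(V,0)$ and two nowhere vanishing functions, with $c=1$ in problem (O). We have
\begin{equation}\label{framechange}
A^{u\gamma}=c\,T^{-1}A^uT,\qquad Ty=(by)\circ\chi^{-1}.
\end{equation}

For $j\geq0$, let $u_j$ consist of the $(j+1)$-jet of $\varphi$ and the $j$-jets of $e$ and $\mu$ at $0$. These objects form a principal bundle $P^j\to M$. Its structure group $H^j$ is the Lie group of the corresponding jets of changes $\gamma$. We put
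\[
P=P^r,\qquad H=H^r,\qquad N=\dim P .
\]

For small $t\in V$, the translate $u^t(x)=u(x+t)$ is a frame at $\varphi(t)$. Consider the vectors
\begin{equation}\label{total}
D_i(u_{j+1})=\frac{\partial}{\partial t_i}\Big|_{t=0}(u^t)_j\in T_{u_j}P^j,\qquad i=1,\dots,n .
\end{equation}
In jet coordinates they are the total derivatives. So they depend only on $u_{j+1}$, and together with $u_j$ they determine $u_{j+1}$. Their projections to $M$ are the vectors $\partial_i\varphi(0)$, which form a basis of $T_zM$.

\subsection{Normal frames}

Arrange the Taylor series of $A^u$ by weights:
\[
A^u\sim A^u_0+A^u_1+A^u_2+\cdots,\qquad A^u_j\in\mathcal W_j .
\]
Here $A^u_0=\sigma^u(\partial)$, where $\sigma^u\in S^kV$ is the principal symbol of $A$ at $z$ in the frame $u$.

Let $j\geq1$. A change $\gamma$ that preserves $u_{j-1}$ equals $(\mathrm{id}-X,1+f,1+h)$ up to terms of higher degree, where $(Z,h)=(X+f,h)\in\mathfrak a_j$. In this way the fibres of $P^j\to P^{j-1}$ become affine spaces over $\mathfrak a_j$. In (\ref{framechange}) we then have $T=1+Z$ up to terms of weight greater than $j$. Therefore
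\begin{equation}\label{weightchange}
A^{u\gamma}_i=A^u_i\quad(i<j),\qquad A^{u\gamma}_j=A^u_j+\delta_j^{\sigma^u}(Z,h).
\end{equation}

In particular, $A^u_0,\dots,A^u_j$ depend only on $u_j$. The values at $0$ of the coefficients of $A^u$ occur in $A^u_0,\dots,A^u_k$, and $r\geq k$. So these values define a function
\[
J^A:P\to S^kV\oplus\dots\oplus S^0V .
\]
Its value at one frame over $z$ determines $(As)(z)$ for all sections $s$.

Assume now that the symbol of $A$ is admissible at every point. Fix a Euclidean structure on $\mathcal W_{r+1}$, once and for all. By (\ref{weightchange}) and Theorem \ref{finite}, $A^u_{r+1}$ is an injective affine function on each fibre of $P^{r+1}\to P$. So each fibre contains exactly one point at which
\[
A^u_{r+1}\perp\mathrm{Im}\,\delta_{r+1}^{\sigma^u}.
\]
These \emph{normal} points form a section $S^A:P\to P^{r+1}$. Locally, $S^A$ is obtained from any smooth section by adding
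\[
-(\delta^{\mathsf T}\delta)^{-1}\delta^{\mathsf T}A^u_{r+1},\qquad\delta=\delta_{r+1}^{\sigma^u}.
\]
Hence $S^A$ is smooth, and it is analytic when $M$, $\xi$ and $A$ are analytic. We have not normalized any term of lower weight. This is why jumps in the isotropy algebra of the symbol cause no singularities.

Define vector fields on $P$ by
\[
Y_i^A(u)=D_i\bigl(S^A(u)\bigr),\qquad i=1,\dots,n .
\]
Let $Y^A_{n+1},\dots,Y^A_N$ be the fundamental vector fields of a fixed basis of the Lie algebra of $H$. The first $n$ fields project to a basis of $T_zM$, and the others span the vertical space. So $Y^A=(Y^A_1,\dots,Y^A_N)$ is an absolute parallelism on $P$.

A transformation $(\overline\psi,f)$, with $f=1$ in problem (O), acts on frames by
\begin{equation}\label{lift}
u=(\varphi,e,\mu)\longmapsto u'=\bigl(\psi\circ\varphi,\;\overline\psi\circ e,\;\mu/(f\circ\psi\circ\varphi)\bigr).
\end{equation}
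This action commutes with changes of frames and with translations, and $(f\overline\psi_*A)^{u'}=A^u$. It therefore takes $S^A$, $Y^A$ and $J^A$ to the corresponding objects for $f\overline\psi_*A$. The same holds for local transformations. In this sense the parallelism is \emph{natural}.

\begin{theorem}\label{parallel}
In each of the problems \textup{(O)} and \textup{(E)}, the operators of a class $U$ have a natural absolute parallelism on some bundle $P^j$ if and only if all forms in $U$ are admissible. In that case one can take $j=r$.
\end{theorem}

\begin{proof}
Only necessity remains to be proved. Let $\sigma\in U$ be non-admissible, and let $A=\sigma(\partial)$. By Theorem \ref{finite} there is a nonzero $(Z,h)\in\ker\delta^\sigma_{j+1}$. The local automorphisms $T_t=\exp(tZ)$ satisfy
\[
\frac{d}{dt}\,T_t^{-1}AT_t=-h_t\,T_t^{-1}AT_t ,
\]
where $h_t=T_t^{-1}hT_t$ is a function. Thus $f_tT_t^{-1}AT_t=A$, with $f_t=\exp\int_0^th_s\,ds$.

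Since $(Z,h)$ has weight $j+1$, these local symmetries fix every point of $P^j$ over the origin. Since $(Z,h)$ is a nonzero polynomial, the flow is not the identity near any such point. But a local diffeomorphism that preserves a parallelism commutes with the flows of its vector fields, and so it is the identity near each of its fixed points. Hence $P^j$ has no parallelism invariant under the local symmetries of $A$.
\end{proof}

\begin{remark}
We do not claim that the value of $r$ is optimal. It must grow with $n$, however. The symmetry $\Phi$ of \S\ref{examples} rules out all $j\leq m-2$ for $k=4$ and $n=(m+1)^2$. Note also that Theorem \ref{parallel} is a statement about classes. An individual operator with non-admissible symbol may have a finite-dimensional symmetry group.
\end{remark}

\section{Equivalence of differential operators}

\subsection{Equivalence in terms of scalar shadows}

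Let $U$ be $U^{ss}$ or a proper class, with the natural pair of Theorem \ref{exist}. For an operator $A$ of class $U$, take its total symbol with respect to $\nabla^\sigma$ and $\nabla^A$. Following \cite{LY}, quantize this total symbol in the trivial bundle, using $\nabla^\sigma$ and the trivial connection. The resulting scalar operator $A_\natural$ is the \emph{scalar shadow} of $A$. Let $\kappa_A$ be the curvature form of $\nabla^A$.

Let $B$ be another operator of class $U$. Suppose that a diffeomorphism $\psi$ has a lift $\overline\psi$ and that $\psi^*\kappa_B=\kappa_A$. Then the $1$-form $\overline\psi_*\nabla^A-\nabla^B$ is closed. A different lift changes it by a form $d\ln|f|$. So its class $\vartheta_{A,B}(\psi)\in H^1(M,\mathbb R)$ does not depend on the lift.

\begin{theorem}\label{shadow}
Let $A,B\in\mathbf{Diff}_k(\xi)$ be of class $U$, where $U$ is $U^{ss}$, $U^{pr}$ or any other proper class. They are $\mathbf{Aut}(\xi)$-equivalent if and only if there is a diffeomorphism $\psi$ of $M$ with $\psi_*A_\natural=B_\natural$ such that
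\begin{enumerate}
\item $\psi^*w_1(\xi)=w_1(\xi)$,
\item $\psi^*\kappa_B=\kappa_A$,
\item $\vartheta_{A,B}(\psi)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
With Theorem \ref{exist} available, the argument of \cite{LY} applies. The conditions are necessary by naturality.

Conversely, by (1) there is a lift $\overline\psi$. Replacing $A$ by $\overline\psi_*A$, we may assume that $\psi=\mathrm{id}$ and $A_\natural=B_\natural$. Then $A$ and $B$ have the same principal symbol, hence the same connection $\nabla^\sigma$, and hence the same total symbol. By (2) and (3), $\nabla^A-\nabla^B=dg$ for some function $g$. Multiplication by $e^g$ takes $\nabla^A$ to $\nabla^B$. So it takes the quantization of the common total symbol by $\nabla^A$, which is $A$, to its quantization by $\nabla^B$, which is $B$.
\end{proof}

\subsection{Equivalence of operators and equations with admissible symbols}

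\begin{theorem}\label{global}
Consider problem \textup{(O)} or \textup{(E)}, and let the symbols of $A,B\in\mathbf{Diff}_k(\xi)$ be admissible at all points. Then (\ref{lift}) gives a bijection between the equivalences taking $A$ to $B$ and the $H$-equivariant diffeomorphisms $\Psi:P\to P$ such that
\begin{equation}\label{equiv}
\Psi_*Y_i^A=Y_i^B\quad(i=1,\dots,N),\qquad J^B\circ\Psi=J^A .
\end{equation}
Moreover, every germ of a diffeomorphism of $P$ satisfying (\ref{equiv}) is the lift of a germ of an equivalence.
\end{theorem}

\begin{proof}
We have seen that lifts of equivalences are equivariant and satisfy (\ref{equiv}). A transformation is determined by its lift.

Conversely, let $\Psi$ be given. By equivariance it descends to each $P^j$ with $j\leq r$, and to a diffeomorphism $\psi$ of $M$. It also descends to the bundle of pairs $(e(0),\mu(0))$, where it commutes with rescaling of each entry. On that bundle it therefore coincides with the action of a unique transformation $(\overline\psi,f)$. Replace $A$ by $f\overline\psi_*A$, and compose $\Psi$ with the inverse of the lift of this transformation. We may now assume that $\Psi$ preserves $z$, $e(0)$ and $\mu(0)$. We show that $\Psi=\mathrm{id}$.

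For $i\leq n$, project the equality $\Psi_*Y_i^A(u)=Y_i^B(\Psi u)$ to $M$. We find that $\Psi$ preserves $\partial_i\varphi(0)$. So it induces the identity on $P^0$. Suppose that it induces the identity on $P^j$, where $j<r$. Projecting the same equality to $P^j$, we get
\[
D_i(u_{j+1})=D_i\bigl((\Psi u)_{j+1}\bigr),\qquad i=1,\dots,n .
\]
The vectors (\ref{total}) determine $u_{j+1}$, so $\Psi$ induces the identity on $P^{j+1}$. By induction $\Psi=\mathrm{id}$. Then $J^A=J^B$, and so $A=B$.

Finally, let $\Psi$ be a germ satisfying (\ref{equiv}). It preserves the fundamental vector fields. So on a small open set $W\subset P$ it agrees with an $H$-equivariant map defined over an open subset of $M$. The argument above, applied at the points of $W$, reduces it to the identity on $W$. Then $J^A=J^B$ on $W$, and $A=B$ on the projection of $W$ to $M$.
\end{proof}

\subsection{Differential invariants and local equivalence}

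Write
\[
[Y^A_i,Y^A_j]=\sum_lK^l_{ij}Y^A_l .
\]
The functions $K^l_{ij}$ and the components of $J^A$ are the \emph{basic invariants}. Let $\mathcal I^A_s$ be the vector-valued function on $P$ formed by the basic invariants and all their derivatives of order $\leq s$ along the fields $Y^A_i$.

We call $u\in P$ \emph{regular} if each of the maps $\mathcal I_0^A,\dots,\mathcal I^A_{N+1}$ has constant rank near $u$. No lower bound on the ranks is required. Rank is lower semicontinuous and bounded. So for every operator with admissible symbol the regular points form an open dense subset of $P$, and their projection is open and dense in $M$. The map $\mathcal I^A_{N+1}$ takes a small neighborhood of a regular point $u$ onto a submanifold. We call the germ of this submanifold at $\mathcal I^A_{N+1}(u)$ the \emph{model} of $A$ at $u$.

We use two classical theorems.
\begin{itemize}
\item Cartan's theorem \cite[Chapters 8 and 14]{Ol}. Consider two absolute parallelisms on $N$-manifolds, each given with a finite list of functions, and define regular points and models as above. A local diffeomorphism that matches the parallelisms and the functions, and takes one given regular point to another, exists if and only if the models at these points coincide.
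\item Nagano's theorem \cite{Na}. A Lie algebra of analytic vector fields has an analytic integral submanifold through every point. Its tangent spaces are the spaces of values of the algebra.
\end{itemize}

\begin{theorem}\label{local}
Consider problem \textup{(O)} or \textup{(E)}. Let $A$ and $B$ have admissible symbols near points $z$ and $z'$ respectively, and let $u\in P$ lie over $z$.
\begin{enumerate}
\item Let $u$ be regular for $A$. The germ of $A$ at $z$ is equivalent to the germ of $B$ at $z'$ if and only if $B$ has the same model at some regular point over $z'$.
\item Let $M$, $\xi$, $A$ and $B$ be analytic, and let $u$ be arbitrary. The germs are analytically equivalent if and only if there is $u'$ over $z'$ with $\mathcal I_s^A(u)=\mathcal I_s^B(u')$ for all $s$.
\item Formally equivalent analytic germs with admissible symbols are analytically equivalent.
\end{enumerate}
\end{theorem}

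\begin{proof}
Part (1) follows from Theorem \ref{global} and Cartan's theorem.

In (2), necessity follows from naturality. For sufficiency, consider the analytic vector fields $W_i=(Y_i^A,Y_i^B)$ near $(u,u')\in P\times P$. Every iterated bracket of these fields has the form
\[
\Bigl(\sum_lq_l(\mathcal I_s^A)\,Y_l^A,\ \sum_lq_l(\mathcal I_s^B)\,Y_l^B\Bigr)
\]
for some $s$, with the same polynomials $q_l$ in both components. Its value at $(u,u')$ therefore lies in the span of $W_1,\dots,W_N$. By Nagano's theorem, these fields are tangent to an analytic submanifold of dimension $N$ through $(u,u')$. Near this point the submanifold is the graph of an analytic diffeomorphism $\Psi$ with $\Psi_*Y_i^A=Y_i^B$. The analytic function $J^A-J^B\circ\Psi$ vanishes at $u$ together with all its derivatives along the $Y_i^A$. So it vanishes near $u$. By Theorem \ref{global}, $\Psi$ is the lift of an equivalence, and this equivalence is analytic because $\Psi$ is.

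For (3), let $u'$ be the image of $u$ under a formal equivalence. Each value $\mathcal I_s^A(u)$ depends on a finite jet of $A$ at $z$. Truncating the formal equivalence at a sufficiently high order, we get $\mathcal I^A_s(u)=\mathcal I^B_s(u')$. This holds for every $s$, so (2) applies.
\end{proof}

\end{document}
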